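\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A short proof of the law of large numbers for the operator norm of random Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamczak proved that the operator norm of a symmetric Toeplitz matrix built
from centered i.i.d.\ variables of finite positive variance is almost surely
asymptotic to its expectation. We give a short, self-contained proof under the
same hypotheses. It uses one martingale estimate, a change of measure and the
classical strong law of large numbers.
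\end{abstract}

\section{Introduction}

Let $X_0,X_1,\ldots$ be i.i.d.\ real random variables and let
\begin{displaymath}
T_n = [X_{|i-j|}]_{1\le i,j\le n}
\end{displaymath}
be the symmetric Toeplitz matrices which they generate.

The question of how fast the operator norm $\|T_n\|$ grows was raised by Bryc,
Dembo and Jiang \cite{BDJ}. For centered subgaussian entries, Meckes \cite{M}
found that $\E\|T_n\|$ is of order $\sqrt{n\log n}$. Adamczak \cite{A} then
showed that the conditions $\E X_0=0$ and $0<\E X_0^2<\infty$ alone imply
\begin{align}\label{lln}
\lim_{n\to\infty}\frac{\|T_n\|}{\E\|T_n\|}=1\quad{\rm a.s.}
\end{align}
Later Sen and Vir\'ag \cite{SV} identified the limit in $L^\gamma$ of
$\|T_n\|/\sqrt{n\log n}$, and Onatski \cite{O} extended their work to
rectangular matrices. These two papers assume a finite moment of some order
$\gamma>2$, and their results do not contain (\ref{lln}).

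The only earlier proof of (\ref{lln}) that we know is the original one. It
truncates and recenters the entries and applies a Fuk--Nagaev inequality in
Banach spaces, derived after Einmahl and Li \cite{EL} from the inequalities of
Talagrand \cite{T} and Hoffmann-J{\o}rgensen. (A remark in \cite{A} points out
that with a lower truncation level, Talagrand's inequality for bounded variables
is enough.) It also uses two estimates of $\E\|T_n\|$. The upper one comes from
Dudley's entropy bound. The lower one is quoted from \cite{M}, where it is
deduced from a theorem of Kashin and Tzafriri \cite{KT}.

\paragraph{}
The purpose of this note is to prove (\ref{lln}) without any of these results.
This is done in Theorem \ref{main}, Section \ref{as}. Afterwards, in Corollary
\ref{iff}, we recover the other main result of \cite{A}, namely that
$\|T_n\|=O(\sqrt{n\log n})$ almost surely exactly when $X_0$ is centered and
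square integrable.

\paragraph{}
The proof rests on two observations. First, $\|T_n\|-\E\|T_n\|$ has subgaussian
tails at the scale $\sqrt n$ on the event $\sum_{j<n}X_j^2\le 2n\E X_0^2$. By
the strong law of large numbers this event eventually occurs, so we never have
to estimate its probability or to truncate the matrix. Second, a small tilt of
the distribution of the entries turns the mean of $T_n$ into a matrix of rank
two, whose norm is of order $\sqrt{n\log n}$. The average of about $n/2$ such
tilts is close to the original distribution, and this gives the lower bound on
$\E\|T_n\|$. The only upper bound we need is the trivial one, of order $n$.

\paragraph{}
Section \ref{conc} contains the concentration inequality. In Section
\ref{toep} we bound the expected norm from below, turn to the almost sure
statements, and end with a remark on the rate of convergence.

\paragraph{}
Since (\ref{lln}) is invariant under scaling, we assume that $\E X_0=0$ and
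$\E X_0^2=1$ unless other hypotheses are stated.

\section{Concentration of measure under a second moment assumption\label{conc}}

Consider the events
\begin{displaymath}
\Omega_n=\Big\{\sum_{j=0}^{n-1}X_j^2\le 2n\Big\}.
\end{displaymath}
By the strong law of large numbers, almost surely $\Omega_n$ occurs for all
large $n$.

The lemma below is of a known kind. It combines Yurinskii's martingale
decomposition \cite{Y} with the exponential supermartingale of Bercu and Touati
\cite{BT}; see Delyon \cite{D} and Kuzborskij and Szepesv\'ari \cite{KS} for
more general inequalities. We prove it in full.

\begin{lemma}\label{concentration}
Let $Z=f(X_0,\ldots,X_{n-1})$, where $f\colon\R^n\to\R$ satisfies
$|f(x)-f(y)|\le 2\sum_j|x_j-y_j|$. Then $\Var Z\le 8n$ and, for every $t\ge0$,
\begin{displaymath}
\p\big(\{|Z-\E Z|\ge t\}\cap\Omega_n\big)\le 2\exp\Big(-\frac{t^2}{40n}\Big).
\end{displaymath}
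\end{lemma}

\begin{proof}
Write $\E_j$ for the conditional expectation given $X_0,\ldots,X_{j-1}$ and put
$D_j=\E_{j+1}Z-\E_jZ$, so that $Z-\E Z=\sum_{j<n}D_j$ and $\E_jD_j=0$. If $Z_j$
is obtained from $Z$ by replacing $X_j$ with an independent copy $X_j'$, then
$D_j=\E_{j+1}(Z-Z_j)$. By Jensen's inequality,
\begin{align}\label{increments}
D_j^2\le 4\E_{j+1}(X_j-X_j')^2=4(X_j^2+1).
\end{align}
Hence $\E_jD_j^2\le8$ and $\Var Z=\sum_{j<n}\E D_j^2\le 8n$.

For all real $x$ we have $e^{x-x^2/2}\le 1+x+x^2/2$, because
$x-x^2/2\le\log(1+x)$ for $x\ge0$ and $e^x\le1+x+x^2/2$ for $x\le0$. Thus
$\E_j\exp(\lambda D_j-\lambda^2D_j^2/2)\le 1+4\lambda^2\le e^{4\lambda^2}$ for
$\lambda\in\R$, and successive conditioning gives
\begin{displaymath}
\E\exp\Big(\lambda(Z-\E Z)-\frac{\lambda^2}{2}\sum_{j<n}D_j^2\Big)\le e^{4\lambda^2n}.
\end{displaymath}
On $\Omega_n$ we have $\sum_{j<n}D_j^2\le12n$ by (\ref{increments}), so
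$\E\big(e^{\lambda(Z-\E Z)}\mathbf{1}_{\Omega_n}\big)\le e^{10\lambda^2n}$. Now
apply Markov's inequality with $\lambda=\pm t/(20n)$.
\end{proof}

\section{Random Toeplitz matrices\label{toep}}

For a real sequence $x$ let $T_n(x)=[x_{|i-j|}]_{1\le i,j\le n}$, and set
$a_n=\E\|T_n\|$. The norm of a symmetric matrix is at most its largest absolute
row sum, so $\|T_n(x)\|\le2\sum_{j<n}|x_j|$. Consequently $a_n\le 2n$ and, by
the triangle inequality, Lemma \ref{concentration} applies to $Z=\|T_n\|$.

\subsection{A lower bound for the expectation}

Apart from the value of the constant, the next estimate is due to Meckes
\cite[Theorem 3]{M}. We prove it by a change of measure, with Riesz products as
densities. Taking the second moment of an average over frequencies is an idea
of Salem and Zygmund \cite{SZ}, and bounding the variance of an average of
densities is a standard device in hypothesis testing (see e.g.\ \cite{IS}).

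\begin{lemma}\label{lower}
For all large $n$ we have $a_n\ge\frac14\sqrt{n\log n}$.
\end{lemma}

\begin{proof}
Fix $M$ such that $\rho:=\E X_0^2\ind{|X_0|\le M}>1/2$ and let
$\xi_j=X_j\ind{|X_j|\le M}-\E X_j\ind{|X_j|\le M}$. Then
\begin{displaymath}
|\xi_j|\le2M,\qquad \E\xi_j=0,\qquad v:=\E\xi_j^2\le1,\qquad \E X_j\xi_j=\rho.
\end{displaymath}
Put $\delta=\sqrt{(\log n)/n}\le 1$ and $m=\lfloor(n-1)/2\rfloor$, and let $n$
be so large that $2M\delta\le1$ and $m\ge\sqrt n$. For $1\le k\le m$ define
$\theta_k=2\pi k/n$ and
\begin{displaymath}
R_k=\prod_{j=0}^{n-1}\big(1+\delta\xi_j\cos j\theta_k\big).
\end{displaymath}
We have $R_k\ge0$ and, by independence, $\E R_k=1$ and
$\E(R_kX_j)=\rho\delta\cos j\theta_k$. Therefore
\begin{displaymath}
\E(R_kT_n)=\rho\delta\,\big[\cos(i\theta_k-j\theta_k)\big]_{1\le i,j\le n}.
\end{displaymath}
This symmetric matrix has trace $\rho\delta n$, and its rank is at most two by
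the addition formula for the cosine. Hence
\begin{align}\label{spike}
\E\big(R_k\|T_n\|\big)\ge\|\E(R_kT_n)\|\ge\frac{\rho\delta n}{2}=\frac{\rho}{2}\sqrt{n\log n}.
\end{align}

For $1\le k,l\le m$ we have $0<k+l<n$, so
$\sum_{j<n}\cos j\theta_k\cos j\theta_l=\frac n2\ind{k=l}$. Applying
$1+x\le e^x$ to each of the nonnegative factors below, we get
\begin{displaymath}
\E R_kR_l=\prod_{j=0}^{n-1}\big(1+v\delta^2\cos j\theta_k\cos j\theta_l\big)
\le\exp\Big(\frac{\delta^2n}{2}\ind{k=l}\Big).
\end{displaymath}
Thus $\Cov(R_k,R_l)\le0$ for $k\ne l$, while $\Var R_k\le\sqrt n$. The average
$W=\frac1m\sum_{k=1}^mR_k$ therefore has $\E W=1$ and
$\Var W\le\sqrt n/m\le1$. Averaging (\ref{spike}) over $k$, and using the
Cauchy--Schwarz inequality with $\Var\|T_n\|\le8n$, we obtain
\begin{displaymath}
\frac{\rho}{2}\sqrt{n\log n}\le\E\big(W\|T_n\|\big)=a_n+\Cov\big(W,\|T_n\|\big)\le a_n+\sqrt{8n}.
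\end{displaymath}
Since $\rho>1/2$, the lemma follows.
\end{proof}

\subsection{Almost sure behaviour. Proof of the main results\label{as}}

As in \cite{A}, we use the monotonicity of $\|T_n\|$ to pass to a subsequence
determined by geometric levels of the expectation. We keep both ends of each
level, which makes it unnecessary to compare $a_{n+1}$ with $a_n$.

\begin{theorem}[{\cite[Theorem 5]{A}}]\label{main}
For every i.i.d.\ sequence $X_0,X_1,\ldots$ with mean zero and finite positive
variance, $\|T_n\|/\E\|T_n\|$ converges to $1$ almost surely.
\end{theorem}

\begin{proof}
We may take the variance to be $1$. Since $T_n$ is a submatrix of $T_{n+1}$,
both $\|T_n\|$ and $a_n$ are nondecreasing, and $a_n\to\infty$ by Lemma
\ref{lower}. Fix $\varepsilon\in(0,1)$. The sets
\begin{displaymath}
I_k=\{n\colon(1+\varepsilon)^k\le a_n<(1+\varepsilon)^{k+1}\},\qquad k\ge1,
\end{displaymath}
are finite, possibly empty intervals of integers, which cover all large $n$.
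Let $N$ consist of the first and last elements of the nonempty ones. Each $I_k$
contains at most two points of $N$, and these are at least
$(1+\varepsilon)^k/2$ because $a_n\le2n$. So $\sum_{n\in N}n^{-c}<\infty$ for
every $c>0$.

By Lemmas \ref{concentration} and \ref{lower}, for large $n$,
\begin{displaymath}
\p\Big(\big\{\big|\|T_n\|-a_n\big|\ge\varepsilon a_n\big\}\cap\Omega_n\Big)\le2n^{-\varepsilon^2/640}.
\end{displaymath}
Since $\Omega_n$ eventually occurs, the Borel--Cantelli lemma shows that almost
surely $\big|\|T_n\|-a_n\big|<\varepsilon a_n$ for all large $n\in N$. Now let
$n$ be any large integer and let $p\le n\le q$ be the endpoints of the interval
$I_k$ containing it. Then $p$ and $q$ are large elements of $N$ and
$a_q\le(1+\varepsilon)a_p$, so
\begin{align}\label{sandwich}
\frac{1-\varepsilon}{1+\varepsilon}\le\frac{\|T_p\|}{a_q}\le\frac{\|T_n\|}{a_n}
\le\frac{\|T_q\|}{a_p}\le(1+\varepsilon)^2.
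\end{align}
It remains to let $\varepsilon\to0$ along a sequence.
\end{proof}

This completes the proof of (\ref{lln}). The same two lemmas also give the
characterization mentioned in the Introduction.

\begin{cor}[{\cite[Corollary 3]{A}}]\label{iff}
For an arbitrary i.i.d.\ sequence $X=(X_j)_{j\ge0}$, the ratio
$\|T_n\|/\sqrt{n\log n}$ stays bounded almost surely as $n\to\infty$ precisely
when $\E X_0^2<\infty$ and $\E X_0=0$.
\end{cor}

\begin{proof}
For a real sequence $x$ put $L(x)=\limsup_n\|T_n(x)\|/\sqrt{n\log n}$. This is
a seminorm with values in $[0,\infty]$.

Suppose that $X_0$ is centered and square integrable. Leaving aside the trivial
case $X_0=0$, we may assume that $\E X_0^2=1$. We use the standard embedding
(see e.g.\ \cite{SV}) of $T_n$ as a corner of the symmetric $2n\times2n$
circulant matrix with first row $(X_0,\ldots,X_{n-1},0,X_{n-1},\ldots,X_1)$.
The eigenvalues of this circulant are
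\begin{displaymath}
X_0+2\sum_{j=1}^{n-1}X_j\cos(\pi jk/n),\qquad 0\le k<2n.
\end{displaymath}
Each of them is centered and satisfies the hypothesis of Lemma
\ref{concentration}. Hence
\begin{displaymath}
\p\Big(\big\{\|T_n\|\ge\sqrt{120\,n\log n}\big\}\cap\Omega_n\Big)\le 2n\cdot2n^{-3},
\end{displaymath}
and $L(X)\le\sqrt{120}$ a.s.\ by the Borel--Cantelli lemma.

Conversely, suppose that $L(X)<\infty$ a.s. Let $Y=X-X'$, where $X'$ is an
independent copy of $X$. Then $L(Y)<\infty$ a.s., so $\p(L(Y)>C)<1/2$ for some
finite $C$. For $M>0$ put $Y_j^M=Y_j\ind{|Y_j|\le M}$. By symmetry the sequences
$Y$ and $2Y^M-Y$ have the same distribution. Their average is $Y^M$, so
$L(Y^M)\le C$ with positive probability. On the other hand, Theorem \ref{main}
and Lemma \ref{lower} give $L(Y^M)\ge\frac14(\E(Y_0^M)^2)^{1/2}$ a.s. Letting
$M\to\infty$ we get $\E Y_0^2\le16C^2$. By Fubini's theorem
$\E(X_0-s)^2<\infty$ for some $s\in\R$, that is, $\E X_0^2<\infty$.

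Finally, let $\mu=\E X_0$. By the first part, $L$ is almost surely finite at
the sequence $(X_j-\mu)_{j\ge0}$, and hence it is finite at the constant
sequence $(\mu,\mu,\ldots)$. The latter generates matrices of norm $|\mu|n$, so
$\mu=0$.
\end{proof}

\subsection{Final remarks}

With finer levels, the proof of Theorem \ref{main} gives a rate of convergence
under the same hypotheses:
\begin{align}\label{rate}
\frac{\|T_n\|}{\E\|T_n\|}=1+O\bigg(\sqrt{\frac{\log\log n}{\log n}}\bigg)\quad{\rm a.s.}
\end{align}
Indeed, take $I_k=\{n\colon\sqrt k\le\log a_n<\sqrt{k+1}\}$. Since
$\sqrt n\le a_n\le2n$ for large $n$, on $I_k$ the quantity $\log n$ is
comparable to $\sqrt k$, and the error term in (\ref{rate}) is comparable to
$k^{-1/4}\sqrt{\log k}$. For $t=\sqrt{120\,n\log\log n}$ the bound in Lemma
\ref{concentration} equals $2(\log n)^{-3}=O(k^{-3/2})$, which is summable over
the endpoints of the intervals. Together with Lemma \ref{lower}, this proves
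(\ref{rate}) along the endpoints. As $a_q/a_p\le\exp(1/(2\sqrt k))=1+O(k^{-1/2})$
for the endpoints $p\le q$ of $I_k$, the two middle inequalities of
(\ref{sandwich}) extend it to all $n$.

\end{document}
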